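# Least order of stabilizing controllers for chains of $N$ interconnected $n+m$ hyperbolic PDE systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this article, we determine how many states a linear time-invariant controller needs to stabilize a chain of $N$ hyperbolic subsystems, actuated at one end and measured at the other. Order $CN\kappa$ always suffices, where $\kappa$ is a stability constant of the principal part. For identical subsystems with an absolute instability, every stabilizing controller has order at least $cN$, whatever its gains. With a scalar input, any persistent instability has this effect. In a $2\times2$ example, the least order is $0$, $\Theta(N)$ or $\Theta(Ne^{gN})$ according to a parameter $g$, so the upper bound is sharp and the order can grow exponentially. We also treat constant-coefficient systems of length $L$ under arbitrary boundary feedback. For generic couplings, the least order is bounded when the abscissa of the absolute spectrum is negative, and is $\Theta(L)$ when it is positive. This extends the limit of stabilizability of Bastin and Coron to systems of any size and controllers of any order.

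## I. Introduction

Drill strings, canals, pipelines and freeways are modeled by hyperbolic balance laws joined end to end [1]. Often only one end of such a **chain** can be actuated. Backstepping and predictor designs now stabilize chains of scalar subsystems [2], chains of $N$ subsystems of size $n+m$ by output feedback [3], and networks with cycles by state feedback [4].

These controllers are infinite-dimensional. The conclusion of [3] warns that their cost might grow with $N$ until they cannot be implemented, and calls for finite-dimensional approximations. The survey [5, Sec. 6.2] raises the same concern. It is known when a distributed plant admits a lumped stabilizer [6], and convergent approximation schemes exist [7], [8]. These results do not say how the **order** of the controller depends on the size of the network, or whether another design could be much smaller. Lower bounds on the order are known for finite-dimensional all-pole plants [9].

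On the negative side, Bastin and Coron [1, Sec. 5.6] found a $2\times2$ system that their proportional boundary feedback cannot stabilize beyond a critical length. This **limit of stabilizability** was later studied for networks of strings [10] and for a family of $2\times2$ systems [11], again with static gains. In another context, Sandstede and Scheel [12] proved that, for fixed nondegenerate boundary conditions, the eigenvalues on a long interval accumulate on the **absolute spectrum**. This notion is closely related to the pinch-point criterion of Briggs [13]. Their theorem does not cover controllers whose order and gains change with the length.

In this paper, we prove upper and lower bounds on the least order that match up to constant factors. The lower bounds apply to every linear time-invariant controller, with no restriction on its gains, poles or robustness. Their main ingredient is a **causality property**: feedback cannot change the logarithmic derivative of the characteristic function until a signal has crossed the chain. To our knowledge, these are the first such bounds for hyperbolic networks.

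Section II states the problem. Section III constructs the controllers, and Section IV proves the lower bounds for chains. Section V treats arbitrary boundary feedback, and Section VI solves an example.

### A. Notations

We write $\mathbb C_+$ for the open right half-plane, $\overline{\mathbb C}_+$ for its closure, and $J=(I_n\ \ 0)^\top\in\mathbb R^{(n+m)\times n}$. A function is *real* if $f(\bar s)=\overline{f(s)}$. A rational function is *stable* if it is proper and has no pole in $\overline{\mathbb C}_+$. The positive constants $C,c$ may change from line to line, but never depend on $N$, $L$ or the controller. We write $f\asymp g$ when $cg\le f\le Cg$.

## II. Problem under consideration

### A. Interconnection with a cascade structure

We consider the chain of [3]. For $1\le i\le N$, the state $w_i=(u_i,v_i)\in\mathbb R^n\times\mathbb R^m$, with $n,m\ge1$, satisfies on $0<x<1$

$$\partial_tw_i+\Lambda_i\partial_xw_i=\Sigma_i(x)w_i,\tag{1}$$

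$$u_i(t,0)=Q_{i,i}v_i(t,0)+Q_{i,i-1}u_{i-1}(t,1),\tag{2}$$

$$v_i(t,1)=R_{i,i}u_i(t,1)+R_{i,i+1}v_{i+1}(t,0).\tag{3}$$

Each $\Lambda_i$ is constant and diagonal. Its first $n$ entries are positive and its last $m$ entries are negative. The input is $U(t)=u_0(t,1)$, the output is $y(t)=u_N(t,1)$, and $v_{N+1}=0$.

A controller of order $q$ is a real system

$$\dot X=A_KX+B_Ky,\qquad U=C_KX+D_Ky,\qquad X\in\mathbb R^q.\tag{4}$$

Its transfer function is $K(s)$, and $\chi(s)=\det(sI-A_K)$. It is *stabilizing* if the closed loop is exponentially stable in $L^2\times\mathbb R^q$. We denote by $q_N$ the least order of a stabilizing controller.

### B. Structural assumptions

**Assumption 1.** The entries of each $\Lambda_i$ are distinct, and each $Q_{i,i-1}$ is invertible. One number $b\ge1$ bounds the norms of $\Lambda_i^{\pm1}$, $Q_{i,j}$, $R_{i,j}$ and $Q_{i,i-1}^{-1}$, the $C^1$ norms of the $\Sigma_i$, and the inverses of the gaps between the entries of each $\Lambda_i$.

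Call $(u_i(0),v_i(1))$ the *incoming trace* and $(u_i(1),v_i(0))$ the *outgoing trace*. For $U=0$, conditions (2)–(3) give all the incoming traces from the outgoing ones through a block tridiagonal matrix $\mathcal Q$.

The *principal part* is the chain with the off-diagonal entries of the $\Sigma_i$ removed. At frequency $s$, its $i$-th subsystem maps the incoming trace to the outgoing trace by

$$S_i^0(s)=\operatorname{diag}_j\exp\Big(|(\Lambda_i)_{jj}|^{-1}\int_0^1\big((\Sigma_i)_{jj}(x)-s\big)dx\Big).$$

With $\mathcal S^0=\operatorname{diag}_i S_i^0$, set

$$\kappa=1+\inf_W\ \sup_{s\in\overline{\mathbb C}_+}\big\|W(I-\mathcal Q\mathcal S^0(s))^{-1}W^{-1}\big\|.$$

The infimum is over the weights $W=\operatorname{diag}_i(\gamma_iI_{n+m})$ with $\gamma_i>0$ and $b^{-1}\le\gamma_{i+1}/\gamma_i\le b$.

**Assumption 2.** $\kappa<\infty$.

This is exponential stability of the principal part, the robustness assumption of [3], [4]. The constant $\kappa$ is bounded in $N$ if, for instance, $\|\mathcal Q\mathcal S^0\|\le\theta<1$ on $\overline{\mathbb C}_+$. The lower bounds do not use Assumption 2.

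### C. Toward an estimate of the least order

Consider solutions $e^{st}w_i(x)$. Given $(u_i(1),v_{i+1}(0))$, we obtain $w_i(1)$ from (3), then $w_i(0)$ from (1), then $u_{i-1}(1)$ from (2). Thus

$$\binom{u_{i-1}(1)}{v_i(0)}=T_i(s)\binom{u_i(1)}{v_{i+1}(0)},$$

where $T_i$ is real and entire. As $i\Lambda_i^{-1}$ is skew-Hermitian, Gronwall's lemma gives $\|T_i(s)\|\le e^{C(1+|\operatorname{Re}s|)}$. It follows that

$$U=D_N(s)y,\qquad D_N=J^\top T_1\cdots T_NJ,\qquad \|D_N(s)\|\le e^{CN(1+|\operatorname{Re}s|)}.\tag{5}$$

The closed-loop eigenvalues are the zeros of the real entire function

$$F=\det\begin{pmatrix}sI-A_K&-B_K\\-C_K&D_N-D_K\end{pmatrix}=\chi\det(D_N-K).\tag{6}$$

We proceed as follows.

1. We show that the unstable eigenvalues lie in a disc of radius $C\kappa$. Interpolation and rational approximation then give order $CN\kappa$ (Theorem 1).
2. We show that a controller of order $o(N)$ cannot change the limit of $F'/(NF)$ far to the right. If it is stabilizing, this limit extends holomorphically to $\mathbb C_+$, which yields the lower bounds (Theorem 2).
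3. We combine both tools with a monodromy argument to handle arbitrary boundary feedback (Theorem 3).

## III. Finite-dimensional controller

### A. High-frequency estimates

**Property 1.** *Under Assumption 1, there is $R_0$ such that (a) holds. If Assumption 2 also holds, so do (b) and (c).*

*(a) For $s\in\overline{\mathbb C}_+$ with $|s|\ge R_0$, the equation $sw+\Lambda_iw'=\Sigma_iw+f$ has a unique solution with a given incoming trace $\xi$, and $\|w\|_\infty\le C(|\xi|+\|f\|_{L^2})$. For $f=0$, the outgoing trace is $S_i(s)\xi$, with $\|S_i-S_i^0\|\le C/|s|$.*

*(b) $\|D_N(s)^{-1}\|\le\kappa e^{CN}$ for $s\in\overline{\mathbb C}_+$ with $|s|\ge C\kappa$.*

*(c) A strictly proper controller is stabilizing if the closed loop has no eigenvalue in $\overline{\mathbb C}_+$.*

*Proof.* (a) Let $\Xi(x)$ have zero diagonal, with $[\Lambda_i^{-1},\Xi]$ equal to the off-diagonal part of $\Lambda_i^{-1}\Sigma_i$. The substitution $w=(I+\Xi/s)\tilde w$ gives the diagonal problem, up to terms $O(1/|s|)$ in the equation and in the traces. The diagonal problem is solved by integrating each component from its incoming end, with kernels that are bounded on $\overline{\mathbb C}_+$. A Neumann series concludes.

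(b) Take a nearly optimal $W$. It commutes with $\mathcal S^0$ and with $\mathcal S=\operatorname{diag}_iS_i$, and $\|W\mathcal QW^{-1}\|\le C$. By (a), $\|W(I-\mathcal Q\mathcal S)^{-1}W^{-1}\|\le4\kappa$ for $|s|\ge C\kappa$. Hence every $U$ produces a solution with $|y|\le C\kappa b^N|U|$.

(c) For large $|s|$, (a) reduces the resolvent equation to a linear system for the incoming traces, with matrix $I-\mathcal Q\mathcal S^0+O(1/|s|)$. So the resolvent is bounded for large $s\in\overline{\mathbb C}_+$. It is compact and there is no eigenvalue in $\overline{\mathbb C}_+$, so it is bounded on all of $\overline{\mathbb C}_+$. By the Gearhart–Prüss theorem [15], this implies exponential stability in a Hilbert space. ∎

### B. Rational design

Let $Z,Y$ be real, rational and stable, with $Z(\infty)=I$ and $Y(\infty)=0$. Take a minimal realization $[Z-I\ \ Y]=C_0(sI-A_0)^{-1}[B_1\ \ B_2]$, so that $A_0$ is Hurwitz. The strictly proper controller

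$$\dot X=A_0X+B_1U+B_2y,\qquad U=-C_0X\tag{7}$$

implements the relation $ZU+Yy=0$. For any matrix $D$, it satisfies $\chi\det(D-K)=\det(sI-A_0)\det(ZD+Y)$.

**Property 2.** *Let $D$ be a real entire $n\times n$ matrix, and let $a\ge1$. Suppose that $\|D(s)\|\le e^{a(1+|s|)}$ on $\mathbb C$, and that $\|D(s)^{-1}\|\le e^a$ for $s\in\overline{\mathbb C}_+$ with $|s|\ge1$. Then there is a strictly proper controller of order at most $C(n)a$ for which $\chi\det(D-K)$ has no zero in $\overline{\mathbb C}_+$.*

*Proof.* Here $C$ depends only on $n$. Since $|\det D(1)|\ge e^{-na}$, Jensen's formula shows that $\det D$ has at most $Ca$ zeros in $|s|\le300$. Let $p_1,\dots,p_k$ be its zeros in $\overline{\mathbb C}_+$, with multiplicity, so that $|p_j|<1$. Put $\varpi=\prod_j(s-p_j)$.

*Step 1: factorization.* We extract Blaschke–Potapov factors. If $e^*D(p)=0$ for a unit vector $e$, we can divide $D$ on the left by

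$$I-ee^*+\frac{s-p}{s+\bar p+2}\,ee^*$$

and keep an entire matrix. After $k$ steps, $D=ME$, where $E$ is entire and invertible on $\overline{\mathbb C}_+$. The rational matrix $M$ is unitary on $\operatorname{Re}s=-1$ and contractive to the right of this line. Moreover, $M(\infty)=I$ and $\varpi M^{-1}$ is a polynomial. On $|s|=2$ we have $\|M^{-1}\|\le5^k$, hence $\|E\|\le e^{Ca}$.

Conjugation gives a second factorization $D=\tilde M\tilde E$. The matrix $\tilde M^{-1}M=\tilde EE^{-1}$ and its inverse are holomorphic on $\operatorname{Re}s\ge-1$, unitary on the boundary, and equal to $I$ at infinity. By the maximum principle, $\tilde M=M$. So $M$ and $E$ are real.

*Step 2: interpolation.* Let $\ell\ge k$ be a positive integer, to be chosen. The Hermite interpolant of $(s+2)^{2\ell}E$ at the $p_j$ is the real polynomial

$$P(s)=\frac1{2\pi i}\oint_{|t|=2}\frac{\varpi(t)-\varpi(s)}{t-s}\,\frac{(t+2)^{2\ell}E(t)}{\varpi(t)}\,dt .$$

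It has degree less than $k$, and $\|P(s)\|\le e^{Ca}16^\ell(3+|s|)^k$. Put $Y=P/(s+2)^{2\ell}$. On $\overline{\mathbb C}_+$ we have $|s+2|\ge\max(2,|s|)$, so

$$\|Y\|\le e^{Ca}4^{\ell}\quad(|s|\le8),\qquad \|Y\|\le e^{Ca}4^{-\ell}\quad(|s|\ge8).\tag{8}$$

Since $\varpi$ divides $E-Y$, the matrix $Z_0=M^{-1}-YD^{-1}=(E-Y)E^{-1}M^{-1}$ is holomorphic on $\overline{\mathbb C}_+$. It satisfies $Z_0D+Y=E$.

*Step 3: approximation.* Cartan's minimum modulus theorem [14, Lecture 11] gives $r\in[128,256]$ such that $|\det D|\ge e^{-Ca}$ on $|s|=r$. Thus $\|D^{-1}\|\le e^{Ca}$ on this circle. As $\|D'\|\le e^{Ca}$ nearby, a bound of the same form holds on a surrounding annulus of width $e^{-Ca}$.

Let $G_1$ be the sum of the principal parts of $D^{-1}$ in $|s|<r$, and let $G_2=D^{-1}-G_1$. Then $G_1$ is real and rational, of degree at most $Ca$. Cauchy's formula gives $\|G_1\|\le e^{Ca}$ for $|s|\ge r$. Hence $G_2$ is holomorphic and bounded by $e^{Ca}$ on $\{|s|\le r\}\cup\overline{\mathbb C}_+$.

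Let $\hat G_2$ be the Taylor polynomial at $0$, of degree $\ell-1$, of $(1+s/r)^\ell G_2$, divided by $(1+s/r)^\ell$. The Taylor coefficients are bounded by $e^{Ca}2^\ell r^{-j}$. On $\overline{\mathbb C}_+$ we have $|1+s/r|\ge\max(1,|s|/r)$, so

$$\|\hat G_2\|\le e^{Ca}\ell\,2^\ell,\qquad\text{and}\qquad\|G_2-\hat G_2\|\le e^{Ca}8^{-\ell}\quad(|s|\le8).$$

With (8), the error $\mathcal E=Y(G_2-\hat G_2)$ satisfies $\|\mathcal E\|\le e^{Ca}\ell\,2^{-\ell}$ on $\overline{\mathbb C}_+$. Choose $\ell\le C'a$ so that this bound is at most $1/2$.

The matrix

$$Z=M^{-1}-Y(G_1+\hat G_2)=Z_0+\mathcal E$$

is real, rational and stable. It has degree at most $Ca$, and $Z(\infty)=I$. Finally, $ZD+Y=(I+\mathcal EM)E$ is invertible on $\overline{\mathbb C}_+$. The controller (7) has the required properties. ∎

### C. Stabilization of the chain

**Theorem 1.** *Under Assumptions 1 and 2, the chain (1)–(3) is stabilized by a strictly proper controller of order at most $CN\kappa$, where $C$ depends only on $n$, $m$ and $b$.*

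*Proof.* By (5) and Property 1(b), Property 2 applies to $s\mapsto D_N(C\kappa s)$ with $a=C'N\kappa$. Undo the scaling and apply Property 1(c). ∎

The subsystems need not be identical in this theorem.

## IV. Lower bounds on the order

### A. A causality property

Here $N$ tends to infinity along any sequence of positive reals, and we often drop the index $N$.

**Property 3.** *Let $F_N$ be real entire functions without zeros in $\mathbb C_+$, with $|F_N(s)|\le C_N(1+|s|)^{C_N}e^{CN|\operatorname{Re}s|}$ for some numbers $C_N$. Fix $x_0\ge1$ and put $H=\{\operatorname{Re}s\ge x_0\}$. Suppose that there are meromorphic functions $G_N$ on $H$ such that:*

*(i) $G_N'/G_N=h_N+\sum_{j=1}^{r_N}\pm(s-z_j)^{-1}$ with $r_N=o(N)$, where $h_N$ is holomorphic, $|h_N|\le CN$ on $H$, and $h_N/N\to h$ locally uniformly;*

*(ii) for each fixed $N$, $F_N/G_N-1=O(e^{-cN\operatorname{Re}s})$ as $\operatorname{Re}s\to+\infty$ with $|\operatorname{Im}s|\le1$.*

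*Then $h$ extends holomorphically to $\mathbb C_+$, and $F_N'/(NF_N)\to h$ locally uniformly there.*

*Proof. Step 1: positivity.* The function $F$ has exponential type and is polynomially bounded on the imaginary axis. Cartwright's representation [14, Lecture 17] states that

$$F(s)=\text{const}\cdot s^je^{\beta s}\lim_{R\to\infty}\prod_{0<|\zeta|<R}(1-s/\zeta).\tag{9}$$

Here $\zeta$ runs over the zeros, and $2\beta$ is the type of $F$ along the positive real axis minus its type along the negative one. The two types have a nonnegative sum, so $|\beta|\le CN$.

No zero lies in $\mathbb C_+$, so $\Phi=F'/F+|\beta|+1$ has positive real part there. With $\phi=\Phi(1)>0$, the Schwarz–Pick lemma gives

$$\phi\,\frac{\operatorname{Re}s}{|s+1|^2}\le|\Phi(s)|\le\phi\,\frac{|s+1|^2}{\operatorname{Re}s}.\tag{10}$$

*Step 2: the delay.* Let $B$ be the product of the factors $(s-z_j)/(s-z_j^*)$ over the $z_j$ with $\operatorname{Re}z_j>x_0-1$, where $z_j^*$ is the mirror image of $z_j$ in the line $\operatorname{Re}s=x_0-1$. On $H$, we have $|B|\le1$ and $|B/(s-z_j)|\le1$ for every $j$. Therefore

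$$\Psi=\frac{B}{(s+1)^2}\Big(\frac{F'}F-\frac{G'}G\Big)$$

is holomorphic on $H$ and bounded by $\phi+CN$. By (ii) and Cauchy's estimate, $\Psi=O(e^{-cNs})$ on the positive real axis. Apply the Phragmén–Lindelöf principle to $e^{cNs}\Psi$, first in the two quadrants of $H$ and then in $H$. We obtain

$$|\Psi(s)|\le(\phi+CN)\,e^{-cN(\operatorname{Re}s-x_0)}\qquad(s\in H).$$

*Step 3: absorbing the gain.* Fix a disc $\mathcal D\subset\{\operatorname{Re}s>x_0+1\}$. Each $z_j$ contributes at most $C$ to

$$\int_{\mathcal D}\Big(-\log|B|+\sum_j|s-z_j|^{-1}\Big)\,d\text{Area},$$

so this integral is $o(N)$. Outside a subset of $\mathcal D$ whose area tends to zero, the integrand is $o(N)$, and consequently

$$|F'/F-h_N|\le o(N)+(\phi+CN)e^{-cN/2}.\tag{11}$$

At any such point, (10) and (11) give $c'\phi\le CN+\phi e^{-cN/2}$. Hence $\phi\le CN$ for large $N$. By (10), the functions $F'/(NF)$ are then locally bounded in $\mathbb C_+$. By (11), they converge to $h$ in measure on $\mathcal D$. Montel's theorem and the identity theorem conclude. ∎

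### B. Chains of identical subsystems

Suppose now that all subsystems have the same data, satisfying Assumption 1, and write $T_i=T$.

By Property 1(a), $\|S_i(s)\|\to0$ as $\operatorname{Re}s\to\infty$. For large $\operatorname{Re}s$, equations (1)–(3) for one subsystem are therefore equivalent to

$$\binom{u_i(1)}{v_i(0)}=\begin{pmatrix}t_+&r_+\\r_-&t_-\end{pmatrix}\binom{u_{i-1}(1)}{v_{i+1}(0)},$$

with a matrix that tends to zero as $\operatorname{Re}s\to\infty$. Fix $x_0\ge1$ so that its norm is at most $1/4$ for $\operatorname{Re}s\ge x_0-1$.

If $v_{i+1}(0)=\mathsf m\,u_i(1)$ with $\|\mathsf m\|\le1$, then $u_i(1)=\Gamma(\mathsf m)u_{i-1}(1)$ and $v_i(0)=\mathcal M(\mathsf m)u_{i-1}(1)$, where

$$\Gamma(\mathsf m)=(I-r_+\mathsf m)^{-1}t_+,\qquad\mathcal M(\mathsf m)=r_-+t_-\mathsf m\,\Gamma(\mathsf m).$$

We have $\|\Gamma\|\le1/3$ and $\Gamma(\mathsf m)^{-1}=J^\top T\binom I{\mathsf m}$. The map $\mathcal M$ sends the unit ball into itself, with Lipschitz constant at most $1/9$. So $\mathsf m_k=\mathcal M^k(0)$ converges uniformly to a fixed point $\mathsf m_\infty$, and

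$$D_N^{-1}=\Gamma(\mathsf m_0)\cdots\Gamma(\mathsf m_{N-1}).\tag{12}$$

The graph of $\mathsf m_\infty$ is invariant under $T$, which acts on it as $\Gamma(\mathsf m_\infty)^{-1}$. On the quotient, $T$ acts as $t_-(I-\mathsf m_\infty r_+)^{-1}$. Thus $n$ eigenvalues of $T$ have modulus at least $3$ and tend to infinity with $\operatorname{Re}s$. The other $m$ have modulus at most $1/3$ and tend to zero. The product of the first $n$ is

$$\rho(s)=\det\Gamma(\mathsf m_\infty)^{-1}.$$

We call the subsystem **absolutely unstable** if $\rho$ has no holomorphic extension to $\mathbb C_+$. This is a form of the pinch-point criterion [13]. For $n=m=1$, it means that $(\operatorname{tr}T)^2-4\det T$ has a zero of odd order in $\mathbb C_+$.

**Theorem 2.** *Consider a chain of $N$ identical subsystems satisfying Assumption 1.*

*(a) If the subsystem is absolutely unstable, then $q_N\ge cN$ for all large $N$.*

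*(b) Let $n=1$ and let $\mathcal K\subset\mathbb C_+$ be compact. Then $q_N\ge cN$ for all large $N$ for which the open loop has an eigenvalue in $\mathcal K$.*

*Proof.* Suppose that stabilizing controllers of order $q=o(N)$ exist along a sequence of $N$. We apply Property 3 to (6), with $G=\chi\det D_N$ and $h_N=(\det D_N)'/\det D_N$.

By (5) and (12), $\log|\det D_N|$ is a positive harmonic function on $\operatorname{Re}s>x_0-1$, bounded by $CN(1+|\operatorname{Re}s|)$. Harnack's gradient estimate gives $|h_N|\le CN$ on $H$. Also, $N^{-1}\log|\det D_N|\to\log|\rho|$ by (12). So (i) holds with $h=\rho'/\rho$.

Signals need time at least $N/b$ to cross the chain, so the transfer function $D_N^{-1}$ is $O(e^{-N\operatorname{Re}s/b})$. Since $F/G=\det(I-KD_N^{-1})$ and $K$ is proper, (ii) holds.

Hence $\rho'/\rho$ extends holomorphically to $\mathbb C_+$, and so does $\rho$. This proves (a). We also obtain, locally uniformly in $\mathbb C_+$,

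$$N^{-1}\log|F/F(1)|\to\varphi=\log|\rho/\rho(1)|,$$

and $\varphi$ is harmonic and nonconstant.

For (b), suppose in addition that $D_N(s_N)=0$ with $s_N\to s_*\in\mathcal K$. Write $F=\chi D_N-p$, where $p=\chi K$ is a polynomial of degree at most $q$. Put $\|p\|=\max_{|s|\le1}|p|$. Along a subsequence, $N^{-1}\log(\|p\|/|F(1)|)$ tends to some $\ell\in[-\infty,\infty]$. Since $|F(s_N)|=|p(s_N)|\le C^q\|p\|$, we have $\varphi(s_*)\le\ell$.

Take a small disc in $\mathbb C_+$ that avoids the discrete set of exceptional points of $T$ and the isolated zeros of its eigenvalues. On it, the Jordan decomposition of $T$ is holomorphic [16, Ch. II]. Grouping eigenvalues with a constant ratio, we get, for large $N$,

$$F=-p+\sum_j\chi\,a_{j,N}\,e^{N\eta_j}.$$

The $e^{\eta_j}$ are eigenvalues of $T$, the differences of the $\eta_j$ are nonconstant, and the $a_{j,N}$ lie in a fixed finite-dimensional space. No $\eta_j$ is constant, because every eigenvalue tends to $0$ or $\infty$ as $\operatorname{Re}s\to\infty$.

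Lemma 1 of the Appendix, applied to $F/F(1)$, gives $\varphi\ge\ell$ on the disc. Such discs cover a dense subset of $\mathbb C_+$. So $\varphi$ attains its minimum at $s_*$, which is impossible. ∎

**Remark 1.** If $\kappa$ is bounded in $N$, Theorems 1 and 2 give $q_N\asymp N$ in both cases. The unstable eigenvalues then lie in a fixed disc. For $n=1$ we therefore have a dichotomy: $q_N=0$ when the open loop is stable, and $q_N\asymp N$ when its spectral abscissa stays above a positive number.

## V. Homogeneous systems under arbitrary boundary feedback

One may hope to lower the order by adding boundary actuators and sensors. We now give the controller all of them. Consider the constant-coefficient system

$$\partial_tw+\Lambda\partial_xw=\Sigma w,\qquad0<x<L,\quad L\ge1,\tag{13}$$

with distinct speeds $\lambda_1,\dots,\lambda_n>0>\lambda_{n+1},\dots,\lambda_{n+m}$. In (4), take $y=(u(t,L),v(t,0))$ and $U=(u(t,0),v(t,L))$. Any physical boundary reflection can be absorbed into $D_K$. Let $\bar q_L$ be the least order of a stabilizing controller. Property 1(c) holds here, with $\mathcal Q=0$.

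At frequency $s$, (13) reads $w'=-A(s)w$, with $A(s)=\Lambda^{-1}(sI-\Sigma)$. For $|s|\ge R_0$, after enlarging $R_0$, the eigenvalues of $A$ are holomorphic and satisfy

$$\nu_j(s)=(s-\Sigma_{jj})/\lambda_j+O(1/|s|).\tag{14}$$

The eigenvector matrix $V(s)$, normalized by $V_{jj}=1$, is holomorphic at infinity, with $V(\infty)=I$. Put $\nu_I=\sum_{j\in I}\nu_j$ and $I_0=\{1,\dots,n\}$.

The *absolute spectrum* [12] is the set of $s$ at which the $n$-th and $(n+1)$-th largest real parts of the eigenvalues of $A(s)$ coincide. Let $\alpha$ be the supremum of $\operatorname{Re}s$ on this set. We say that (13) is *irreducible* if

$$\mathcal P(s,\zeta)=\prod_{|I|=n}(\zeta-\nu_I(s))$$

is irreducible in $\mathbb C[s,\zeta]$. For $n=m=1$, this means $\Sigma_{12}\Sigma_{21}\ne0$.

**Theorem 3.**

*(a) $\bar q_L\le CL$ for every system (13).*

*(b) If $\alpha<0$, a single controller stabilizes (13) for all large $L$. In particular, $\bar q_L$ is bounded.*

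*(c) If $\alpha>0$ and (13) is irreducible, then $\bar q_L\asymp L$ for large $L$. The same holds for any system whose function $\nu_{I_0}$ has no holomorphic extension from $\operatorname{Re}s>R_0$ to $\mathbb C_+$.*

*(d) For each $\Lambda$, the system is irreducible for all $\Sigma$ outside a proper algebraic set.*

*Proof.* **(a)** For large $|s|$, the spectral subspaces of $\nu_1,\dots,\nu_n$ and of the other eigenvalues have bases $\binom I{\mathsf m}$ and $\binom{\tilde{\mathsf m}}I$. Here $\mathsf m,\tilde{\mathsf m}$ are real, holomorphic at infinity and zero there. Let $A_+$ and $A_-$ be the restrictions of $A$ in these bases.

Let $\mathsf m_k$ be the expansion of $\mathsf m$ in powers of $(s+1)^{-1}$, truncated at order $k$. For a fixed large $R_1$, we have $\|\mathsf m-\mathsf m_k\|\le2^{-k}$ on $|s|\ge R_1$. One stable filter of order $nk$ produces both

$$v(L)=\mathsf m_k\,u(L)\qquad\text{and}\qquad\tilde y=(s+1)^{-k}u(L).$$

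Then $u(0)=D(s)\tilde y$, where $D=(s+1)^kJ^\top e^{LA}\binom I{\mathsf m_k}$ is entire and $\|D\|\le e^{C(L+k)(1+|s|)}$. Expanding $\binom I{\mathsf m_k}$ in the two bases gives, for $|s|\ge R_1$,

$$(s+1)^{-k}D=e^{LA_+}(I+\varepsilon_1)+\tilde{\mathsf m}\,e^{LA_-}\varepsilon_2,\qquad\|\varepsilon_j\|\le C2^{-k}.$$

If also $s\in\overline{\mathbb C}_+$, (14) bounds $\|e^{-LA_+}\|$ and $\|e^{LA_-}\|$ by $e^{CL}$. Taking $k=\lceil C'L\rceil$ with $C'$ large gives $\|D^{-1}\|\le e^{CL}$ there. Property 2, after scaling $s$ by $R_1$, provides a controller of order at most $CL$ from $\tilde y$ to $u(0)$. Property 1(c) concludes.

**(b)** Fix $\alpha'\in(\alpha,0)$ close to $0$. On $\operatorname{Re}s>\alpha'$, the spectral projection $\Pi(s)$ onto the $n$ eigenvalues of largest real part is holomorphic. By continuity from large real $s$, these eigenvalues are $\nu_1,\dots,\nu_n$ when $|s|>R_0$. So $\Pi$ extends to the simply connected domain

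$$\{\operatorname{Re}s>\alpha'\}\cup\{|s|>R_0\}\cup\{\infty\}.$$

Following Kato [16, Sec. II.4.2], solve $\mathcal U'=[\Pi',\Pi]\,\mathcal U$ with $\mathcal U(\infty)=I$ on this domain. Then $\mathcal U$ is real, holomorphic and invertible, and $\mathcal U^{-1}A\,\mathcal U=\operatorname{diag}(A_+,A_-)$.

The gap between the real parts of the spectra of $A_+$ and $A_-$ is positive on $\operatorname{Re}s>\alpha'$. By (14), at infinity it approaches a strictly increasing function of $\operatorname{Re}s$. Hence it is at least some $\delta>0$ on $\overline{\mathbb C}_+$, and there

$$\|e^{-LA_+}\|\,\|e^{LA_-}\|\le CL^{n+m}e^{-\delta L}.\tag{15}$$

For $|s|\le R_0$ this is the usual bound on matrix exponentials. For $|s|\ge R_0$ it follows by diagonalization.

Approximating $\mathcal U^{-1}$ by polynomials in $(s-1)/(s+1)$, we find a real stable rational $\hat W$ with $\hat W(\infty)=I$ and $\|\hat W\mathcal U-I\|\le1/2$ on $\overline{\mathbb C}_+$. Through (7), impose that the first $n$ components of $\hat Ww(0)$ and the last $m$ components of $\hat Ww(L)$ vanish.

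For an eigenfunction with $s\in\overline{\mathbb C}_+$, write $\mathcal U^{-1}w=(w_+,w_-)$. Then

$$|w_+(0)|\le|w_-(0)|,\qquad|w_-(L)|\le|w_+(L)|,$$

$$w_+(L)=e^{-LA_+}w_+(0),\qquad w_-(0)=e^{LA_-}w_-(L).$$

For large $L$, (15) forces $w=0$. Property 1(c) concludes.

**(c)** By (a), only the lower bound is needed. Suppose that stabilizing controllers of order $q=o(L)$ exist along a sequence $L\to\infty$.

*Step 1: expansion.* Write $U-Ky=\mathcal B_0w(0)+\mathcal B_1w(L)$. The characteristic function is $F=\chi\det(\mathcal B_0e^{LA}+\mathcal B_1)$. As in (6), it is real and entire, and it has the growth required in Property 3.

Let $\mathcal R$ be the compact Riemann surface of the splitting field of $\det(\nu I-A(s))$ over $\mathbb C(s)$. The functions $s$, $\nu_j$ and $V$ are meromorphic on $\mathcal R$. We identify $\{|s|>R_0\}$ with the sheet on which (14) holds. Since $e^{LA}V=V\operatorname{diag}(e^{L\nu_j})$, expanding the determinant by columns gives

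$$F=\sum_{I\subset\{1,\dots,n+m\}}a_I\,e^{L\nu_I},\tag{16}$$

where the $a_I$ are meromorphic on $\mathcal R$, of degree at most $C(q+1)$.

The first $n$ columns of $\mathcal B_0$ and the last $m$ columns of $\mathcal B_1$ form the identity matrix. So $a_{I_0}/\chi\to1$ at infinity on our sheet. For $I\ne I_0$, (14) gives $\nu_{I_0}-\nu_I=\theta_Is+O(1)$ with $\theta_I>0$.

*Step 2: causality.* Put $G=a_{I_0}e^{L\nu_{I_0}}$. Step 1 gives condition (ii) of Property 3.

For (i), let $\tilde a$ be $a_{I_0}$ with its zeros and poles in $R_0<|s|<\infty$ divided out. There are $O(q+1)$ of them. By (19) in the Appendix, the harmonic function $\log|\tilde a|$ is within $O(q+1)$ of a constant in $L^1(R_0<|s|<3R_0)$. Hence $|\tilde a'/\tilde a|\le C(q+1)$ on $|s|=2R_0$, and also outside this circle by the maximum principle. So (i) holds with $x_0=2R_0$ and $h=\nu_{I_0}'$.

Thus $\nu_{I_0}$ has a holomorphic extension $\eta$ to $\mathbb C_+$, which proves the second assertion of (c). Moreover,

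$$L^{-1}\log|F/F(1)|\to\operatorname{Re}\big(\eta-\eta(1)\big)\quad\text{on }\mathbb C_+.$$

*Step 3: monodromy.* In (16), group the terms whose exponents differ by a constant. Let $\eta_0=\nu_{I_0},\eta_1,\dots$ be the resulting exponents. The new coefficients still have degree $o(L)$. Let $\mathcal O\subset\mathcal R$ be the preimage of $\mathbb C_+$. Lemma 1 gives numbers $\ell_j\in[-\infty,\infty)$ such that

$$\operatorname{Re}\eta(s)=\max_j(\ell_j+\operatorname{Re}\eta_j)\quad\text{on }\mathcal O.$$

On some open subset of $H$, in our sheet, one index $j$ attains this maximum. There $\eta=\eta_0$, so $\eta_j-\eta_0$ is constant. Hence $j=0$ and $\ell_0=0$. It follows that $\operatorname{Re}\eta(s)\ge\operatorname{Re}\nu_{I_0}$ on all of $\mathcal O$.

If $\mathcal P$ is irreducible, the deck transformations of $\mathcal R$ permute the $\nu_I$ with $|I|=n$ transitively. They preserve $s$, so $\operatorname{Re}\eta(s)\ge\operatorname{Re}\nu_I$ on $\mathcal O$ for every such $I$.

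Let $\mathcal O_0$ be the component of $\mathcal O$ containing our copy of $H$. On it, $\eta(s)=\nu_{I_0}$. Exchanging one index of $I_0$ gives $\operatorname{Re}(\nu_i-\nu_j)\ge0$ on $\mathcal O_0$ for $i\le n<j$. By the minimum principle and (14), these inequalities are strict. Since $\mathcal O_0$ projects onto $\mathbb C_+$, the absolute spectrum does not meet $\mathbb C_+$. This contradicts $\alpha>0$.

**(d)** The polynomial $\mathcal P$ is the characteristic polynomial of the $n$-th additive compound of $A(s)$. It has fixed total degree, and its coefficients are polynomials in $\Sigma$. Among polynomials of a given degree, reducibility is an algebraic condition. So one irreducible example suffices.

Choose the $\Sigma_{jj}$ so that the lines $\nu=(s-\Sigma_{jj})/\lambda_j$ cross pairwise above distinct points $s_{ij}$. Give all off-diagonal entries a small value $\varepsilon$. For $s=s_{ij}+\varepsilon t$ with $t$ bounded, the two nearby eigenvalues satisfy

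$$(\nu_i-\nu_j)^2=\varepsilon^2\Big((\lambda_i^{-1}-\lambda_j^{-1})^2t^2+\frac4{\lambda_i\lambda_j}+O(\varepsilon)\Big).$$

This function has two simple zeros. A loop around one of them exchanges $\nu_i$ and $\nu_j$ and fixes the other eigenvalues. So the monodromy group contains every transposition, and it permutes the $\nu_I$ with $|I|=n$ transitively. These functions are distinct, because $\nu_{I_0}$ differs from all the others. Hence $\mathcal P$ is irreducible. ∎

**Remark 2.** Apply the theorem to $\Sigma+\sigma I$. For an irreducible system, any decay rate $\sigma<-\alpha$ is achieved with bounded order, and any rate $\sigma>-\alpha$ requires order $\asymp L$. Irreducibility cannot simply be dropped: if $\Sigma$ is diagonal, $U=0$ is stabilizing whatever the value of $\alpha$.

## VI. An explicit example

We return to the chain (1)–(3), with $n=m=1$ and transparent junctions, that is, $Q_{i,i}=R_{i,i}=0$ and $Q_{i,i-1}=R_{i,i+1}=1$. For a fixed $g\in\mathbb R$, consider on $0<x<N$

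$$u_t+u_x=gu+v,\qquad v_t-v_x=gv+u,\tag{17}$$

with $u(t,0)=U(t)$, $v(t,N)=0$ and $y(t)=u(t,N)$. For $g=0$, these are the equations of [1, Sec. 5.6] up to normalization. The principal part vanishes in finite time, so Assumption 2 holds for all $g$ and $N$.

**Theorem 4.** *For (17) and large $N$,*

$$q_N=0\quad(g<-1),\qquad q_N\asymp N\quad(-1<g\le0),\qquad q_N\asymp Ne^{gN}\quad(g>0).$$

*Proof.* For $g<-1$, the $L^2$ energy decays exponentially with $U=0$.

Let $\mu(z)=\sqrt{z^2-1}\sim z$, which is odd and holomorphic outside $[-1,1]$. With $z=s-g$ and $\mu=\mu(z)$,

$$D_N(s)=\frac{\mu+z}{2\mu}e^{N\mu}+\frac{\mu-z}{2\mu}e^{-N\mu},\qquad\rho=e^{\mu}.\tag{18}$$

For $g>-1$, $\rho$ has a branch point at $g+1\in\mathbb C_+$. Theorem 2(a) gives $q_N\ge cN$.

Let $-1<g\le0$. If $\operatorname{Re}z\ge0$ and $|z|\ge2$, then $\operatorname{Re}\mu\ge0$, $|\mu+z|\ge3$ and $|\mu-z|\le1/3$. Hence $|D_N|\ge4/5$, and Properties 2 and 1(c) give $q_N\le CN$.

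Let $g>0$ and put $\omega=e^{gN}$. We have $\kappa\le C\sum_{k<N}e^{gk}\le C\omega$, so Theorem 1 gives $q_N\le CN\omega$. It remains to prove the matching lower bound.

Take a stabilizing controller of order $q$. By (18), $F=\chi(D_N-K)$ has type $N$ in both real directions. So $\beta=0$ in (9), and $\Theta(s)=F(-s)/F(s)$ satisfies $|\Theta|\le1$ on $\overline{\mathbb C}_+$. Write $\chi(-s)/\chi(s)=B_1/B_2$, where $B_1,B_2$ are Blaschke products of $\mathbb C_+$ with at most $q$ factors each.

With $\mu_\pm=\mu(s\pm g)$, set

$$\psi(s)=-\frac{\mu_-\,e^{N(\mu_+-\mu_-)}}{\mu_+(\mu_++s+g)(\mu_-+s-g)}.$$

This is the ratio of the leading terms of $D_N(-s)$ and $D_N(s)$. Hence $B_2\Theta-B_1\psi=O(e^{-Ns})$ on the positive real axis. Since $\mu_+-\mu_-=2g+O(|s|^{-2})$, we have $|\psi|\asymp\omega^2/|s|^2$ for $|s|\ge N$.

On the region $\{s\in\overline{\mathbb C}_+:|s|\ge N\}$, consider

$$\Psi=(B_2\Theta-B_1\psi)\,e^{N(s-N^2/s)}\,\frac{s^2}{(s+\omega)^2}.$$

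On the boundary, the exponential has modulus one, so $|\Psi|\le C$. Moreover, $\Psi$ has exponential type and is bounded on the positive real axis. The Phragmén–Lindelöf principle gives $|\Psi|\le C$ in the whole region.

Now take $s=\vartheta/N+i\tau$ with $\varepsilon\omega\le\tau\le2\varepsilon\omega$. Fix $\varepsilon$ so small that $|\psi|\ge4$ on this segment for large $N$. Then fix $\vartheta$ so large that, for large $N$,

$$|B_2\Theta-B_1\psi|\le C\varepsilon^{-2}e^{-\vartheta/2}\le1.$$

It follows that $|B_1|\le1/2$ on the segment. On the other hand, a Blaschke factor with zero $\zeta\in\mathbb C_+$ satisfies, for $s=x+i\tau$ with $x>0$,

$$\int_{\mathbb R}-\log\Big|\frac{s-\zeta}{s+\bar\zeta}\Big|\,d\tau=2\pi\min(x,\operatorname{Re}\zeta).$$

Therefore $\varepsilon\omega\log2\le2\pi q\vartheta/N$, that is, $q\ge cN\omega$. ∎

The bound $CN\kappa$ of Theorem 1 is thus attained up to a constant, both for bounded $\kappa$ and for exponentially large $\kappa$.

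**Remark 3.** System (17) is irreducible, with $\alpha=g+1$. By Theorem 3, $\bar q_N\asymp N$ for every $g>-1$. The controller of Theorem 3(a) only measures $u(t,N)$. For $g>0$, one extra actuator next to the sensor therefore lowers the least order from $Ne^{gN}$ to $N$.

## VII. Conclusion and perspectives

We have settled, up to constants, the growth of the controller order for a large class of chains, including the non-scalar ones of [3] with identical, absolutely unstable subsystems and bounded $\kappa$. When the principal part is stable uniformly in $N$, a linear number of states is enough, and no model reduction can do better for these chains. When it is only stable for each $N$, the explosion feared in [3] can occur, and it then affects every linear time-invariant design. For generic homogeneous systems, the absolute spectrum is the exact threshold between bounded and linear order.

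We have not identified the optimal constants, and we have not treated the critical case $\alpha=0$. Two classes of unstable systems without a branch point also remain open: reducible homogeneous systems, and periodic chains with $n\ge2$. Finally, the lower bounds do not apply to time-varying controllers or to controllers containing delay lines.

## Appendix: Technical lemma

On a connected Riemann surface, call a sequence of meromorphic functions $a_N$ *slow, with levels $\ell_N$,* if $N^{-1}\log|a_N|-\ell_N\to0$ in measure on compact sets. The zero function is given level $-\infty$. Products of slow sequences are slow. We use three examples.

- On a fixed compact surface, $\log|a|$ is a constant plus a signed sum of $2\deg a$ Green functions, which are bounded in $L^1$. Thus
$$\inf_{\ell\in\mathbb R}\big\|\log|a|-\ell\big\|_{L^1}\le C\deg a,\tag{19}$$
and functions of degree $o(N)$ are slow.
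- Polynomials $p$ of degree $o(N)$ are slow, with levels $N^{-1}\log\max_{|s|\le1}|p|$. To see this, write $p$ as a constant times factors $s-\zeta$ with $|\zeta|\le2$ and $1-s/\zeta$ with $|\zeta|>2$.
- Elements of a fixed finite-dimensional space of holomorphic functions are slow, because its unit sphere is compact.

The next lemma is a variant, with varying coefficients, of the dominant-term argument of Beraha, Kahane and Weiss (see [17]).

**Lemma 1.** *Let $\eta_0,\dots,\eta_k$ be holomorphic functions with nonconstant differences. Let $f_N=\sum_ja_{j,N}e^{N\eta_j}$, where each $a_{j,N}$ is slow with levels $\ell_{j,N}$. Suppose that $N^{-1}\log|f_N|$ converges to a continuous function $\varphi$ on a nonempty open set $\mathcal O$. Then, along a subsequence, $\ell_{j,N}\to\ell_j\in[-\infty,\infty)$, and*

$$\varphi=\max_j(\ell_j+\operatorname{Re}\eta_j)\quad\text{on }\mathcal O.$$

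*Proof.* Put $\bar\ell_N=\max_j\ell_{j,N}$. Pass to a subsequence along which $\ell_{j,N}-\bar\ell_N\to\ell_j'\in[-\infty,0]$ and the convergences in measure hold almost everywhere.

Level sets of nonconstant harmonic functions have measure zero. So, at almost every point, the finite numbers among the $\ell'_j+\operatorname{Re}\eta_j$ are distinct, and one term of $f_N$ exceeds all the others by an exponential factor. Hence

$$N^{-1}\log|f_N|-\bar\ell_N\to\max_j(\ell_j'+\operatorname{Re}\eta_j)$$

almost everywhere. It follows that $\bar\ell_N$ has a finite limit. The identity holds almost everywhere on $\mathcal O$, and then everywhere by continuity. ∎
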